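\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{\bf On the Real-Analytic Integrability of the Critical Systems for Optimal Sums of Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The potentials that optimize the sum of the first $m\ge2$ Dirichlet eigenvalues of a Sturm-Liouville operator on a ball of $L^p$ are governed by a Hamiltonian system of $m$ degrees of freedom. Tian and Zhang asked when this critical system is integrable. They settled the question for complex meromorphic first integrals when the conjugate exponent of $p$ is an integer.

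We settle it for every $p\in(1,\infty)$, and for first integrals that are only assumed to be analytic or meromorphic on the real phase space: the critical system of the eigenvalue problem is completely integrable exactly when $p=2$. For $p\ne2$ and arbitrary parameters we also determine all complex meromorphic first integrals, up to functional dependence. The hardest case, that of a convex polynomial potential, is treated by continuing resonant tori analytically through infinite energy.
\end{abstract}

{\small {\bf Mathematics Subject Classification (2020)}: Primary 37J30; Secondary 34L15, 37E40, 70H07.

{\bf Keywords:} Sums of eigenvalues, Critical system, Real-analytic integrability, Monodromy, Twist map, Separatrix.}

\section{Introduction}

Sums of eigenvalues have been a standard object of spectral estimates since the work of Li and Yau \cite{LY}. In one dimension one can ask for the best possible bounds. Let $\lambda_1(q)<\lambda_2(q)<\cdots$ be the Dirichlet eigenvalues of $-\psi''+q\psi$ on $[0,1]$. Fix $m\ge2$ and $p\in(1,\infty)$, and put
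$$k:=p^*=p/(p-1)\in(1,\infty).$$
Tian and Zhang \cite{TZ} proved that $\lambda_1+\cdots+\lambda_m$ attains its minimum ($\e=-1$) and its maximum ($\e=+1$) on each ball $\|q\|_p\le r$. An optimizer has the form $q=\e(u_1^2+\cdots+u_m^2)^{k-1}$, where $u_i$ is an eigenfunction with eigenvalue $\mu_i=\lambda_i(q)$. Hence $u=(u_1,\ldots,u_m)$ solves the \emph{critical system}
\begin{equation}\label{sys}
\dot u_i=v_i,\qquad \dot v_i=-\mu_iu_i+\e s^{k-1}u_i,\qquad s:=\sum_{j=1}^mu_j^2,
\end{equation}
whose Hamiltonian is
$$H=\frac12\sum_{i=1}^m(v_i^2+\mu_iu_i^2)-\frac{\e}{2k}s^k.$$
We consider \eqref{sys} for arbitrary real $\mu_i$. Problem 1 of \cite{TZ} asks whether it is \emph{completely integrable}, that is, whether it has $m$ functionally independent first integrals $H,F_2,\ldots,F_m$ that are pairwise in involution.

The question depends on the class of functions allowed. The real phase space $\mathcal P$ is $\R^{2m}$ if $k\in\N$, and $\{(u,v)\in\R^{2m}:u\ne0\}$ otherwise. A function is \emph{real-meromorphic} if it is a quotient of two complex-valued real-analytic functions on $\mathcal P$. The complex phase space $\mathcal P_\C$ is $\C^{2m}$ if $k\in\N$, and otherwise the covering $\{(u,v,l):e^l=s\}$, on which $s^k=e^{kl}$. A function is \emph{meromorphic} if it is a quotient of two holomorphic functions on $\mathcal P_\C$. Meromorphic functions restrict to real-meromorphic ones, so non-integrability in the real class is the stronger statement.

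For $k\in\N$, it is shown in \cite[Theorem 1.2]{TZ} that \eqref{sys} is meromorphically integrable only if $k=2$ or all $\mu_i$ coincide. This also proved a conjecture from \cite{TWZ}. The proof applies Morales-Ramis theory \cite{Mo} on the level $H=0$. That test cannot cover all exponents, because for integer $p$ its variational equations are reflectionless P\"oschl-Teller equations, which are solvable. Later work treats the limiting optimization problem $p=1$ \cite{MTXZ}. The planar potential with rational exponent appears in \cite{SzM}, but with additional nonzero Kepler and gyroscopic terms. We know of no earlier classification for $k\notin\N$, or in the real class for any $k\neq2$.

In the real class we assume that
\begin{equation}\label{hyp}
\e=-1\qquad\text{or}\qquad\max_i\mu_i>0 .
\end{equation}

\begin{thm}\label{th1}
Let $p\in(1,\infty)$ and $m\ge2$, and assume \eqref{hyp}. System \eqref{sys} is completely integrable with real-meromorphic first integrals if and only if
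$$p=2\qquad\text{or}\qquad\mu_1=\cdots=\mu_m .$$
For meromorphic first integrals the same holds without assumption \eqref{hyp}.
\end{thm}

In the eigenvalue problem the $\mu_i$ are distinct, and they are positive if $\e=+1$, since then $q\ge0$. This gives the following answer.

\begin{cor}
For every $m\ge2$, $r>0$ and $p\in(1,\infty)$, the critical system of the minimal or maximal sum of eigenvalues is real-analytically integrable if and only if $p=2$.
\end{cor}

The second theorem also rules out partial integrability. Suppose that the $\mu_i$ take $d$ distinct values, with multiplicities $n_1,\ldots,n_d$. If $\mu_i=\mu_j$, then $L_{ij}=u_iv_j-u_jv_i$ is a first integral. Put
$$N:=1+\sum_{n_\alpha\ge2}(2n_\alpha-3).$$
For $k\ne2$, the parameters satisfying \eqref{hyp} fall into three classes:
\begin{align*}
&\textbf{Class 1:}\quad k\notin\N;\\
&\textbf{Class 2:}\quad k\in\N,\ k\ge3,\ \text{and }\e\mu_i\ge0\text{ for some }i;\\
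&\textbf{Class 3:}\quad k\in\N,\ k\ge3,\ \e=-1,\ \text{and }\mu_i>0\text{ for all }i.
\end{align*}

\begin{thm}\label{th2}
Let $p\ne2$. For all $\e$ and $\mu_i$, every meromorphic first integral of \eqref{sys} is functionally dependent on $H$ and the $L_{ij}$ with $\mu_i=\mu_j$. The maximal number of independent ones is $N$. In Classes 1 and 2 the same is true of real-meromorphic first integrals.
\end{thm}

Two questions in the real class are not decided here. One is the repulsive case excluded by \eqref{hyp}, which does not arise from the eigenvalue problem. The other is partial integrability in Class 3 when $m\ge3$.

Classes 1 and 2 are treated by Ziglin's monodromy method \cite{Z1}. The idea of using complex loops close to the real phase space is also his \cite{Z2}; see \cite{YY} for related criteria. We verify the required properties of the monodromy at infinite energy, and carry them back by analyticity. In Class 3 the real orbits on a coordinate axis supply only one loop, and a different argument is needed. We show that a first integral would produce resonant tori that continue through infinite energy to the system with parameters $-\mu_i$. This step uses a dichotomy due to Arnaud, Massetti and Sorrentino \cite{AMS} and Fierobe and Sorrentino \cite{FS}. The tori force a separatrix of the new system to be doubled at every positive energy, which fails at small energy.

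Section \ref{s2} collects the tools, and Section \ref{s3} recalls the integrable cases. Theorem \ref{th2} is proved in Section \ref{s4}. Section \ref{s5} treats Class 3 and completes the proof of Theorem \ref{th1}.

\section{Preliminaries}\label{s2}

\subsection{Ziglin's lemma}
The \emph{junior part} $f^\circ$ of a holomorphic germ $f\neq0$ at $0\in\C^n$ is its homogeneous term of lowest degree. For quotients we put $(f/g)^\circ=f^\circ/g^\circ$. If a meromorphic germ is invariant under a local diffeomorphism fixing $0$, its junior part is invariant under the linear part.

\begin{lem}[\cite{Z1,BCRS}]\label{zig}
If $F_1,\ldots,F_r$ are functionally independent meromorphic germs, then $\C[F_1,\ldots,F_r]$ contains $r$ elements whose junior parts are algebraically independent.
\end{lem}

Let $H,F_1,\ldots,F_r$ be independent first integrals, meromorphic on a connected complex manifold. Their poles and points of dependence lie in a proper analytic subset, which has countably many components. So for all but countably many $h$, the $F_i$ restrict to independent meromorphic functions on every local cross section of the flow in $\{H=h\}$. We call such $h$ \emph{generic}.

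\subsection{Products of $\mathrm{SL}_2$}
Let the $\alpha$th factor of $\mathrm{SL}_2(\C)^d$ act diagonally on $n_\alpha$ copies of $\C^2$ for $\alpha\ge2$, and on $n_1-1$ copies for $\alpha=1$. The next lemma is an instance of the Goursat-Kolchin-Ribet argument, cf.\ \cite{Ka}.

\begin{lem}\label{group}
Let $M,\widetilde M\in\mathrm{SL}_2(\C)^d$ satisfy the following conditions.
\begin{itemize}
\item[\rm(a)] $M_1$ and $\widetilde M_1$ are lower triangular and unipotent, and $M_1\ne I$.
\item[\rm(b)] For $\alpha\ge2$, $\tr M_\alpha\notin2\cos(\pi\Q)$, $\tr\widetilde M_\alpha\ne0$, and $M_\alpha,\widetilde M_\alpha$ have no common eigenvector.
\item[\rm(c)] The numbers $(\tr M_\alpha)^2$, $\alpha\ge2$, are distinct.
\end{itemize}
Then at most $N-1$ algebraically independent rational functions are invariant under both $M$ and $\widetilde M$.
\end{lem}

\begin{proof}
Let $G$ be the Zariski closure of the group generated by $M,\widetilde M$, and $\mathfrak g$ its Lie algebra. For $\alpha\ge2$, the $\alpha$th projection of $G$ contains a maximal torus. By (b) it lies neither in a Borel subgroup nor in the normalizer of this torus, so it is $\mathrm{SL}_2$.

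The projection of $\mathfrak g$ to two such factors is either onto or the graph of an inner automorphism. In the second case $M_\alpha$ is conjugate to $\pm M_\beta$, contrary to (c). Taking iterated brackets, we see that $\mathfrak g$ projects onto $\mathfrak{sl}_2^{d-1}$. By (a) its first projection is a line $\mathfrak n$. Hence $[\mathfrak g,\mathfrak g]=0\oplus\mathfrak{sl}_2^{d-1}$ and $\mathfrak g=\mathfrak n\oplus\mathfrak{sl}_2^{d-1}$. In the $\alpha$th block a generic orbit has codimension $0$ if $n_\alpha=1$, and $2n_\alpha-3$ otherwise. These numbers add up to $N-1$.
\end{proof}

\subsection{Twist maps and Hill's equation}\label{s23}
Let $P_\sigma$ be an analytic family of exact area-preserving maps of an annulus, with $P_0(\theta,L)=(\theta+f(L),L)$ and $f'\ne0$. We use two classical facts on a compact subannulus, for small $|\sigma|$.
\begin{itemize}
\item[(T1)] (Moser's twist theorem \cite{SM}.) Let $J$ be an open interval. If $|\sigma|$ is small enough, the region $L\in J$ contains infinitely many disjoint analytic invariant graphs on which $P_\sigma$ is conjugate to an irrational rotation.
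\item[(T2)] (\cite{He,Ar}.) Continuous invariant graphs are uniformly Lipschitz. They carry no conjugate points, that is, $\partial(\theta\circ P_\sigma^n)/\partial L\ne0$ on them for all $n\ge1$.
\end{itemize}

We also use the following facts about $\ddot y+(\mu+Q(t))y=0$, with $Q$ even and of period $2\tau_0$; see \cite{MW}. The endpoints of the first gap are the lowest eigenvalues for the boundary conditions $\dot y(0)=y(\tau_0)=0$ and $y(0)=\dot y(\tau_0)=0$. For $\mu$ inside this gap, the multipliers are negative and different from $-1$, and each Floquet solution has one zero per period. For $\mu$ below its lower endpoint, solutions have on average fewer than one zero per period.

\section{Complete integrability}\label{s3}

\begin{prop}\label{int}
If $k=2$ or $\mu_1=\cdots=\mu_m$, then \eqref{sys} is completely integrable, with polynomial $F_2,\ldots,F_m$.
\end{prop}

This is known. For $k=2$, system \eqref{sys} is the Garnier system; see \cite{CC} and \cite[Section 4]{TZ}. For equal $\mu_i$ the force is central, and one takes $F_l=\sum_{i<j\le l}L_{ij}^2$.

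\begin{lem}\label{count}
At a generic point, $dH$ and the $dL_{ij}$ with $\mu_i=\mu_j$ span a space of dimension $N$. At most $m-d+1$ independent functions in involution can be functionally dependent on these integrals.
\end{lem}

\begin{proof}
For $n\ge2$, the matrices $u\wedge v\in\mathfrak{so}(n)$ form a variety of dimension $2n-3$, whose generic coadjoint orbits have dimension $2n-4$. The scaling $(u,v)\mapsto(cu,v/c)$ preserves the $L_{ij}$ but not $H$. So the span has dimension $N$, and the Poisson bracket has rank $\sum_{n_\alpha\ge2}(2n_\alpha-4)$ on it. An isotropic subspace therefore has dimension at most $1+\sum_\alpha(n_\alpha-1)=m-d+1$.
\end{proof}

\section{Non-integrability by monodromy}\label{s4}

\begin{prop}\label{mono}
In Classes 1 and 2, system \eqref{sys} has at most $N$ functionally independent real-meromorphic first integrals.
\end{prop}

We first compute the monodromy along a coordinate axis, and then treat the two classes in turn.

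\subsection{The normal variational equations}
Put
$$g(x)=\frac{1-(x^2)^k}{k(1-x^2)},$$
so that $1/k\le g\le1$ on $[-1,1]$. A solution on the $u_1$-axis with turning points $\pm b$ is given by
\begin{equation}\label{axis}
u_1=b\sin\phi,\qquad\dot\phi^2=\mu_1+\sigma^{-1}g(\sin\phi),\qquad\sigma:=-\e b^{2-2k}.
\end{equation}
Its energy is $h=b^2(\sigma\mu_1+1/k)/(2\sigma)$. Here $b>0$ in Class 1, and $b$ may be complex in Class 2. With $\Omega^2=\sigma\mu_1+g(\sin\phi)$, the normal variational equations are
\begin{equation}\label{nve}
\Omega\,(\Omega\,\xi_\phi)_\phi+\big(\sigma\mu_j+|\sin\phi|^{2k-2}\big)\xi=0,\qquad j=2,\ldots,m.
\end{equation}
Write the distinct values of the $\mu_i$ as $\mu_1+\delta_\alpha$, with $\delta_1=0$. Let $M_\alpha(\sigma)$ be the transfer matrix of \eqref{nve} over $0\le\phi\le2\pi$, acting on $(\xi,\xi_\phi)$, for $\mu_j=\mu_1+\delta_\alpha$. It is holomorphic on the connected set
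$$\mathcal O=\{\sigma\in\C:\ \sigma\mu_1\notin[-1,-1/k]\},$$
which contains the point $\sigma=0$ of infinite energy. Passing from $(\xi,\xi_\phi)$ to $(\xi,\dot\xi)$ conjugates all $M_\alpha$ by one diagonal matrix.

\begin{lem}\label{expan}
The matrix $M_1(\sigma)$ is lower triangular and unipotent. There are constants $A,B\ne0$, depending only on $k$, such that as $\sigma\to0$
$$M_\alpha(\sigma)=\begin{pmatrix}1+O(\sigma)&A\delta_\alpha\sigma+O(\sigma^2)\\ B+O(\sigma)&1+O(\sigma)\end{pmatrix},\qquad\tr M_\alpha=2+AB\delta_\alpha\sigma+O(\sigma^2).$$
\end{lem}

\begin{proof}
If $\sigma\delta_\alpha=0$, then $\sin\phi$ is a periodic solution of \eqref{nve}. This gives the first claim and the form of $M_\alpha(0)$. In general, the Wronskian $\Omega(\xi_\phi\sin\phi-\xi\cos\phi)$ has derivative $-\sigma\delta_\alpha\xi\sin\phi/\Omega$. This gives the upper right entry, with $A=\Omega(0)^{-1}\int_0^{2\pi}\Omega^{-1}\sin^2\phi\,d\phi>0$ evaluated at $\sigma=0$. The trace follows from $\det M_\alpha=1$.

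At $\sigma=0$ use the time $d\tau=d\phi/\Omega$. Then $x=\sin\phi$ solves $x''+|x|^{2k-2}x=0$, and \eqref{nve} reads $\xi''+|x|^{2k-2}\xi=0$. If $B=0$, the Pr\"ufer angle of every solution advances by $2\pi$ in one period, as that of $x$ does. The angle of $x'$ also advances by $2\pi$. But $x'$ solves the equation with the larger coefficient $(2k-1)|x|^{2k-2}$, and this contradicts Sturm's comparison theorem.
\end{proof}

\subsection{Class 1}
Take $b$ large if $\e=-1$. If $\e=+1$, number the coordinates so that $\mu_1>0$ and take $b$ small. Then \eqref{axis} is a real periodic orbit of energy $h>0$ that passes through $u=0$. Write $Z=(\xi,\eta)$, with $\xi=(u_2,\ldots,u_m)$ and $\eta=(v_2,\ldots,v_m)$. Near the passage with $v_1>0$ we use $x=u_1\in[-a,a]$ as time, with $a$ small:
\begin{equation}\label{pass}
\frac{d\xi_j}{dx}=\frac{\eta_j}{v_1},\qquad\frac{d\eta_j}{dx}=\frac{(\e s^{k-1}-\mu_j)\xi_j}{v_1},\qquad s=x^2+\xi\cdot\xi .
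\end{equation}
Here $v_1$ is determined by $H=h$.

Let $F$ be a real-meromorphic first integral, let $h$ be generic, and let $F_\pm$ be the germs of $F$ on the sections $x=\pm a$. Let $Z^0(x)=(\xi^0,\eta^0)$ be a real solution of the linearization of \eqref{pass} with $\xi^0(0)\ne0$. The vector field is $C^1$, so for small real $\lambda\ne0$ the solution starting at $\lambda Z^0(-a)$ is $\lambda Z^0(x)+o(\lambda)$. It therefore misses $u=0$, and its endpoint $T(\lambda)$ at $x=a$ satisfies
\begin{equation}\label{match}
F_+(T(\lambda))=F_-(\lambda Z^0(-a)).
\end{equation}
Thus the linearized flow carries $F_-^\circ$ to $F_+^\circ$, and the same holds at the other passage through $u=0$. Transporting $F_-^\circ$ to $x=0$, we obtain a rational function $F^\circ(\xi,\eta)$ that is invariant under $M(\sigma)$.

\begin{lem}\label{shear}
$F^\circ$ is invariant under $(\xi,\eta)\mapsto(\xi,\eta+\xi)$.
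\end{lem}

\begin{proof}
For $0\le\vartheta\le\pi$, let $\Gamma_\vartheta$ be the following path from $-2$ to $2$. It runs counterclockwise on $|y|=2$ to $-2e^{i\vartheta}$, then along the diameter to $2e^{i\vartheta}$, and then clockwise on the circle to $2$. For $0<w<1$ put
$$I(w)=\int_{-2}^2(y^2+w)^{k-1}dy,\qquad J(w)=\int_{\Gamma_\pi}(y^2+w)^{k-1}dy-I(w).$$
Integration over $\Gamma_\vartheta$ continues $I$ analytically to $we^{2i\vartheta}$, with a uniform bound. If $J\equiv0$, then $I$ would be single-valued near $0$, and hence holomorphic there. But $k\notin\N$, so for $n>k$ we have $|I^{(n)}(w)|\to\infty$ as $w\downarrow0$. Hence $J\not\equiv0$.

Choose $Z^0$ so that $w=|\xi^0(0)|^2\in(0,1)$ and $J(w)\ne0$, and so that the junior parts of the denominators of $F_\pm$ do not vanish at $Z^0(\pm a)$. Such $Z^0$ form a nonempty open set. For $\lambda=\rho e^{i\vartheta}$ with $\rho>0$ small, integrate \eqref{pass} from $\lambda Z^0(-a)$ along
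$$[-a,-2\rho]\cup\rho\Gamma_\vartheta\cup[2\rho,a].$$
By Gronwall's inequality, $Z=\lambda Z^0(x)+o(\rho)$ on the outer parts and $Z=\lambda Z^0(0)+o(\rho)$ on the middle part. So $s\ne0$ throughout. On the outer parts $|\xi\cdot\xi|\le x^2/2$, and by continuity in $\vartheta$ the powers of $s$ have their principal values there. The endpoint $\widehat T(\lambda)$ is the analytic continuation of $T$ from $\lambda=\rho$, so it satisfies \eqref{match}. Since \eqref{match} also holds for the real orbit with $\lambda=-\rho$,
\begin{equation}\label{two}
F_+(\widehat T(-\rho))=F_+(T(-\rho)).
\end{equation}

The two solutions in \eqref{two} agree at $x=-2\rho$. If we delete the terms containing $s^{k-1}$ and $s^k$, then \eqref{pass} becomes holomorphic near the origin, and its solutions do not depend on the path. On the middle part, whose length is $O(\rho)$, the deleted terms contribute $(0,\e s^{k-1}\xi/\sqrt{2h})+o(\rho^{2k-1})$ to $dZ/dx$. So at $x=2\rho$ the two solutions differ by
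$$-\frac{\e J(w)}{\sqrt{2h}}\,\rho^{2k}\,(0,\xi^0(0))+o(\rho^{2k}).$$
On $[2\rho,a]$ the $Z$-derivative of the right-hand side of \eqref{pass} differs by a uniform $o(1)$ from its value at $Z=0$. To leading order, the difference is therefore carried to $x=a$ by the linearized flow. The leading term of \eqref{two} now gives $\xi\cdot\partial_\eta F^\circ=0$ at $Z^0(0)$. This holds on an open set of real points, hence identically.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mono} in Class 1]
Let $H,F_1,\ldots,F_r$ be independent first integrals, and let $\widetilde M$ be the map of Lemma \ref{shear}. The matrices $M_\alpha$ and $\widetilde M_\alpha$ have a common eigenvector only if the upper right entry of $M_\alpha$ vanishes. By Lemma \ref{expan}, conditions (a)--(c) of Lemma \ref{group} fail for at most countably many $\sigma\in\mathcal O$. Choose $b$ so that they hold and $h$ is generic. Lemma \ref{zig}, applied on the section $x=-a$, and Lemmas \ref{shear} and \ref{group} give $r\le N-1$.
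\end{proof}

\subsection{Class 2}

\begin{proof}[Proof of Proposition \ref{mono} in Class 2]
We may assume $\e\mu_1\ge0$. Independent real-meromorphic first integrals $H,F_1,\ldots,F_r$ extend to a connected complex neighbourhood $\mathcal U$ of $\R^{2m}$.

Consider the two closed paths \eqref{axis}, $0\le\phi\le2\pi$, with turning points $b$ and $\tilde b=\zeta b$. Their parameters are $\sigma$ and $\tilde\sigma=\zeta^{2-2k}\sigma$. They have the same energy $h$ if
\begin{equation}\label{same}
\sigma\mu_1=-g(\zeta),\qquad\text{or equivalently}\qquad\tilde\sigma\mu_1=-g(1/\zeta).
\end{equation}
Choosing the signs of $\dot\phi$, we let both start at $(u_1,v_1)=(0,\sqrt{2h})$. Put $\zeta_0=e^{i\pi/k}$. We define an analytic family of such pairs, indexed by $\rho\in(0,1)$.
\begin{itemize}
\item If $\mu_1=0$, take $\zeta=\zeta_0$ and $b=\rho/(1-\rho)$.
\item If $\mu_1<0$ and $\e=-1$, take $\zeta=\rho\zeta_0$. By \eqref{same}, $b^{2k-2}\to k|\mu_1|$ as $\rho\to0$.
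\item If $\mu_1>0$ and $\e=+1$, take $\zeta=e^{i\pi\rho/k}$. By \eqref{same}, $b^{2k-2}\to\mu_1$ as $\rho\to0$.
\end{itemize}
In the last two cases we take the branch of $b$ with a positive limit. The formulas
$$g(\rho\zeta_0)=\frac{1-\rho^{2k}}{k(1-\rho^2\zeta_0^2)},\qquad g(e^{i\vartheta})=e^{i(k-1)\vartheta}\frac{\sin k\vartheta}{k\sin\vartheta}$$
show that in these cases $g(\zeta)$ and $g(1/\zeta)$ are not real. Thus $\sigma,\tilde\sigma\in\mathcal O$ in all three cases.

As $\rho\to0$, on both paths $u_1$ tends uniformly to a real function and $v_1^2$ to a nonnegative one. So both paths lie in $\mathcal U$ for small $\rho$.

As $\rho\to1$, we have $\zeta\to\zeta_0$, $\sigma,\tilde\sigma\to0$ and $|h|\to\infty$. Let $M,\widetilde M$ be the monodromies of the two paths in the common coordinates $(\xi,d\xi/du_1)$. By Lemma \ref{expan}, for $\alpha\ge2$ the eigenvectors $(y,1)$ of $M_\alpha$ and $(\tilde y,1)$ of $\widetilde M_\alpha$ satisfy
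$$y^2\sim\frac{A\delta_\alpha}{B}\,b^2\sigma,\qquad\tilde y^2\sim\frac{A\delta_\alpha}{B}\,\tilde b^2\tilde\sigma,\qquad\frac{\tilde y^2}{y^2}\to\zeta_0^4 .$$
Since $k\ge3$, we have $\zeta_0^4\ne1$. So the analytic function $\det(M_\alpha\widetilde M_\alpha-\widetilde M_\alpha M_\alpha)$ of $\rho$, which vanishes exactly when there is a common eigenvector, is not identically zero. Together with Lemma \ref{expan}, this shows that conditions (a)--(c) fail for at most countably many $\rho\in(0,1)$. As $h$ is not constant, it is generic for all but countably many $\rho$.

Choose a small $\rho$ outside these sets. The holonomy maps of the two paths preserve the $F_i$ on the section $\{u_1=0,\ H=h\}$. Lemmas \ref{zig} and \ref{group} give $r\le N-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The real statement follows from Proposition \ref{mono} and Lemma \ref{count}. On $\mathcal P_\C$, the substitution $(u,v)\mapsto e^{i\pi/(2k-2)}(u,v)$, with $l\mapsto l+i\pi/(k-1)$, changes $\e$ to $-\e$. The substitution $v\mapsto iv$ changes $(\mu,\e)$ to $(-\mu,-\e)$. Apart from this, both only multiply $H$, the $L_{ij}$ and the Poisson bracket by constants. So we may assume $\e=-1$ and $\min_i\mu_i\le0$. These parameters belong to Class 1 or 2, and we restrict the integrals to $\mathcal P$.
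\end{proof}

\section{Non-integrability by Poincar\'e cross sections}\label{s5}

Throughout this section $k\ge3$ is an integer, $\omega_1>\omega_2>0$ and $\delta=\omega_1^2-\omega_2^2$. On $\R^4$ we consider
$$H_\sigma=\frac12(v_1^2+v_2^2)+\frac\sigma2(\omega_1^2u_1^2+\omega_2^2u_2^2)+\frac{s^k}{2k},\qquad\sigma\in\R .$$
The planar systems of Class 3 with $\mu_1\ne\mu_2$ are the systems $H_1$.

\begin{prop}\label{planar}
Every real-meromorphic first integral of $H_1$ on $\R^4\setminus\{0\}$ is functionally dependent on $H_1$.
\end{prop}

The proof is in Subsection \ref{s54}. It rests on the study of the system $H_{-1}$ at energies $h>0$, which occupies the next three subsections.

\subsection{Loop orbits}
The equations of $H_{-1}$ are
$$\ddot u_i=(\omega_i^2-Q)u_i,\qquad Q=s^{k-1}.$$
Each level $h>0$ is compact and regular, and contains one periodic orbit $\gamma_i$ on the $u_i$-axis.

\begin{lem}\label{hill}
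Along $\gamma_i$, the first gap of $\ddot y+(\mu+Q)y=0$ has lower endpoint $-\omega_i^2$ and a positive upper endpoint.
\end{lem}

\begin{proof}
Let $t=0$ be a turning point and $\tau_0$ the next zero of $u_i$. The function $u_i$ shows that $-\omega_i^2$ is the lowest eigenvalue for $\dot y(0)=y(\tau_0)=0$. Put $x=u_i/u_i(0)$ and $Q_0=Q(0)$. Since $h>0$, we have $Q_0>k\omega_i^2$, and so
$$\dot x^2=\frac{Q_0}k(1-x^{2k})-\omega_i^2(1-x^2)\ge\frac{Q_0}k\,x^2(1-x^{2k-2}).$$
With $\beta=(k-1)\sqrt{Q_0/k}$, this gives $Q\le Q_0\sech^2\beta t\le2\beta^2\sech^2\beta t$ on $[0,\tau_0]$. The equation $\ddot y+2\beta^2\sech^2(\beta t)\,y=0$ has the solution $\tanh\beta t$, whose derivative is positive. By Sturm comparison, the lowest eigenvalue for $y(0)=\dot y(\tau_0)=0$ is positive.
\end{proof}

Put $\varrho_i=|(u_i,v_i)|$ and
$$L=v_1u_2-u_1v_2,\qquad\text{so that}\qquad\dot L=\delta u_1u_2 .$$
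A \emph{loop orbit} is an orbit on which $L>0$ at all times. We use the following observation repeatedly.
\begin{itemize}
\item[(W)] If $y_1,y_2$ are nontrivial solutions of $\ddot y_i+q_iy_i=0$ and $q_1-q_2$ is a nonzero constant, then their Wronskian changes sign at each of its zeros.
\end{itemize}
Indeed, at such a zero the initial data of $y_1$ and $y_2$ are proportional, so $y_1y_2$ has one sign in a punctured neighbourhood.

\begin{lem}\label{loops}
Let $h_0>0$, and let $I\subset(0,\infty)$ be compact.
\begin{itemize}
\item[\rm(i)] There is $c>0$ such that $L\ge c\varrho_1\varrho_2$ on all loop orbits with $0<h\le h_0$.
\item[\rm(ii)] A limit of loop orbits with energies in $I$ is a loop orbit or $\gamma_1$.
\item[\rm(iii)] Every loop orbit crosses $u_1=0$ infinitely often in both time directions.
\end{itemize}
\end{lem}

\begin{proof}
(i) Otherwise there are loop orbits with $L/(\varrho_1\varrho_2)\to0$ at $t=0$. Along a subsequence, $Q$ and the functions $u_i/\varrho_i(0)$ converge locally in $C^1$. The limits have a nonnegative Wronskian that vanishes at $0$, contrary to (W).

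(ii) The limit has $L\ge0$, so by (W) it is a loop orbit or lies on an axis. Suppose that it is $\gamma_2$. Then a subsequence of $u_1/\varrho_1(0)$ converges to a solution $y$ of Hill's equation along $\gamma_2$ with $\mu=-\omega_1^2$. By (W), the Wronskian of $y$ and $u_2$ is positive, so $y$ has one zero per period. By Lemma \ref{hill}, however, $-\omega_1^2$ lies below the first gap.

(iii) Otherwise the polar angle of $u$, which is monotone, has a finite limit. Then $L\to0$, and by (ii) the orbit tends to $\gamma_1$. But $\gamma_1$ crosses $u_1=0$ transversally.
\end{proof}

On the cross section $\Sigma_h=\{H_{-1}=h,\ u_1=0,\ v_1>0\}$ we use the coordinates $x=(u_2,v_2)$. Let $R_h$ be the map that follows the flow to the next zero of $u_1$ and then applies the symmetry $\iota(u,v)=(-u,-v)$. Let $K_h\subset\Sigma_h$ consist of the origin, which represents $\gamma_1$, and the points on loop orbits. The latter have $u_2>0$. On a loop orbit, $u_2$ has exactly one zero between consecutive zeros of $u_1$. By Lemma \ref{loops}, the set $\{(h,x):h\in I,\ x\in K_h\}$ is compact, and $R_h(x)$ is defined and analytic near it.

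By Lemma \ref{hill}, $-\omega_2^2$ lies in the first gap of $\gamma_1$. So the origin is a hyperbolic fixed point of $R_h$, with multipliers $\Lambda_h>1$ and $\Lambda_h^{-1}$. By Sturm comparison with $u_1$, the single zero per period of a Floquet solution lies strictly between zeros of $u_1$. Hence both eigenvectors are transverse to the line $u_2=0$.

Let $x_h(\zeta)$, $\zeta>0$, be the branch of the unstable manifold that starts into $u_2>0$. We parametrize it analytically in $(h,\zeta)$, with $R_h(x_h(\zeta))=x_h(\Lambda_h\zeta)$. We say that the level $h$ has a \emph{closed lobe} if $x_h(\zeta)\in K_h$ for all $\zeta>0$ and $x_h(\zeta)\to0$ as $\zeta\to\infty$.

\subsection{Continuation of a closed lobe}
Let $X$ be the Hamiltonian vector field, and let $Y=(\xi,\dot\xi)$ solve the variational equation along a loop orbit:
$$\ddot\xi_i=(\omega_i^2-Q)\xi_i-q\,u_i,\qquad q=2(k-1)s^{k-2}\,u\cdot\xi .$$
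We assume that $Y$ defines a nonzero element of the symplectic plane $\mathcal N=\ker dH_{-1}/\R X$. Put
$$w_i=u_i\dot\xi_i-v_i\xi_i,\qquad E_i=v_i^2+(Q-\omega_i^2)u_i^2,\qquad D=E_2w_1-E_1w_2 .$$
Then $\dot w_i=-qu_i^2$ and $w_i(X)=-E_i$. Also $E_1+E_2=2h+(1-1/k)s^k>0$. The vector
$$V=E_2(u_1\partial_{u_1}+v_1\partial_{v_1})-E_1(u_2\partial_{u_2}+v_2\partial_{v_2})$$
is tangent to the level and has $w_1(V)=w_2(V)=0$. It is therefore nonzero in $\mathcal N$, and $D$ is the symplectic product of $V$ and $Y$.

At a zero of $u_1$ we add a multiple of $X$ to $Y$ so that $\xi_1=0$. Then $D=-v_1^2w_2$. If $D\ne0$, we define
$$\Psi=\frac{\xi_2}{u_2w_2}.$$
This number depends only on the direction of $Y$ in $\mathcal N$, and is invariant under $\iota$.

\begin{lem}\label{monot}
{\rm(i)} $D$ changes sign at each of its zeros. More precisely, the oriented angle from $V$ to $Y$ in $\mathcal N$ meets $\pi\mathbb Z$ only by crossing it downwards.

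{\rm(ii)} Let $I\subset(0,\infty)$ be compact. There is $c>0$ with the following property. If $h\in I$, if $t_0<t_1$ are consecutive zeros of $u_1$, and if $D\ne0$ on $[t_0,t_1]$, then $\Psi(t_1)\ge\Psi(t_0)+c$.
\end{lem}

\begin{proof}
(i) Complete $V$ to a smooth symplectic frame $V,V'$ of $\mathcal N$, and write $Y=\alpha V+DV'$. The derivative $\dot D$ is linear in $Y\in\mathcal N$. Evaluating it at $Y=V$ gives
$$\dot D=-2(k-1)s^{k-2}\kappa^2\alpha+\beta D,\qquad\kappa=E_2u_1^2-E_1u_2^2,$$
with $\beta$ continuous. The function $\kappa(t)$ is analytic, and it is nonzero at the zeros of $u_1$. So its zeros are isolated. At a zero of $D$ we have $\alpha\ne0$, and $D/\alpha$ passes from positive to negative values.

(ii) Let $\tilde u_i$ solve $\ddot y=(\omega_i^2-Q)y$ with $u_i\dot{\tilde u}_i-v_i\tilde u_i=1$. Put $y_i=\xi_i\dot{\tilde u}_i-\dot\xi_i\tilde u_i$. Then $(y,w)$ are symplectic coordinates, and
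$$\xi_i=y_iu_i+w_i\tilde u_i,\qquad\dot y_i=q\,u_i\tilde u_i .$$
Since $D\ne0$, the Lagrangian plane spanned by $X$ and $Y$ has an equation $y=S(t)w$ with $S$ symmetric. For every solution in this plane,
$$\langle\dot Sw,w\rangle=\langle\dot y,w\rangle-\langle\dot w,y\rangle=q\,u\cdot\xi\ge0 .$$
So $S_{22}$ is nondecreasing. At a zero of $u_1$ the condition $\xi_1=0$ means $w_1=0$, and hence $\Psi=S_{22}+\tilde u_2/u_2$.

Take $\tilde u_2=\psi/u_2(t_0)$, where $\psi(t_0)=0$ and $\dot\psi(t_0)=1$. Then
$$\Psi(t_1)-\Psi(t_0)\ge\frac{\psi(t_1)}{u_2(t_0)u_2(t_1)}.$$
The denominator is negative and bounded. By Sturm comparison with $u_1$, the function $\psi$ has a zero in $(t_0,t_1)$. By Sturm separation with $u_2$, it has no second zero in $(t_0,t_1]$. Thus $\psi(t_1)<0$. The same argument applies on $\gamma_1$, with a Floquet solution in place of $u_2$. By compactness, $\psi(t_1)$ is bounded away from zero.
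\end{proof}

\begin{lem}\label{nozero}
Suppose that the level $h$ has a closed lobe, and let $Y$ have initial value $x_h'(\zeta)$. Then $D$ has no zero along the orbit of $x_h(\zeta)$.
\end{lem}

\begin{proof}
Let $\vartheta$ be the angle from $-V$ to $Y$. We measure it in a continuous $\iota$-invariant metric on $\mathcal N$ over the whole level, chosen to be Euclidean on $K_h$. Modulo $\iota$, the orbits through the lobe sweep out a cylinder with both ends at $\gamma_1$. Since $E_2=O(\varrho_2^2)$, at either end $V$ and $Y$ become parallel to the same Floquet solution. So $\vartheta$ has a continuous determination on the cylinder that tends to $0$ at the unstable end.

On $\Sigma_h$ we have $V=-v_1^2x$, so $\vartheta$ is the angle from $x_h(\zeta)$ to $x_h'(\zeta)$. The lobe is a simple closed curve in a half-plane, with one corner at the origin. By the theorem of turning tangents, $\vartheta$ tends to $\pi$ or $-\pi$ at the stable end.

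Fix an orbit. By Lemma \ref{monot}(i), $D$ has finitely many zeros on it. By (ii), $\Psi\to-\infty$ at the unstable end and $\Psi\to+\infty$ at the stable end. On $\Sigma_h$ we have $\xi_2>0$ near the first end and $\xi_2<0$ near the second. So near both ends $w_2=\det(x_h,x_h')<0$, that is, $\sin\vartheta<0$. Thus $\vartheta$ starts just below $0$, and by (i) it stays negative. It then tends to $-\pi$ from above, and by (i) it never reaches $-\pi$.
\end{proof}

\begin{lem}\label{contin}
If all sufficiently high levels have closed lobes, then so do all levels $h>0$.
\end{lem}

\begin{proof}
Suppose that all levels $h>h_*$ have closed lobes, where $h_*>0$. We show that the same holds for $h$ near $h_*$. Let $I=[h_*,h_*+1]$. By compactness, $x_{h_*}(\zeta)$ is defined and lies in $K_{h_*}\setminus\{0\}$ for all $\zeta>0$.

Fix $\zeta_1>\max_I\Lambda_h$. Choose a small open disc $U$ about the origin that misses $x_h([1,\zeta_1])$ for all $h\in I$. We take it so small that every forward orbit in $U$ lies on the local stable manifold. Near $\overline U$ this manifold has an equation $\chi(h,x)=0$, where $\chi$ is analytic for $h$ in a neighbourhood of $I$.

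Consider the triples consisting of $h\in I$, a point $x\in K_h\setminus U$, and a tangent direction at $x$ for which $D$ never vanishes. By Lemma \ref{monot}(i) they form a compact set, so $|\Psi|\le C$ on it. Let $h\in I$ with $h>h_*$. By Lemmas \ref{nozero} and \ref{monot}(ii), along an orbit on the lobe $\Psi$ increases by at least $c$ at each step. Hence any two points of this orbit outside $U$ are at most $2C/c$ steps apart. For a fixed $n>2C/c$ we conclude that
$$\chi\big(h,R_h^n(x_h(\zeta))\big)=0,\qquad1\le\zeta\le\zeta_1,\quad h_*<h\le h_*+1 .$$
The left side is analytic for $h$ near $h_*$, so the identity holds there too. Thus $x_h(\zeta)\to0$ as $\zeta\to\infty$.

For $h$ near $h_*$ the whole curve lies in $u_2>0$. This follows from continuity on a compact part, and from the transversality of the eigenvectors at the two ends. The number of zeros of $u_2$ between consecutive zeros of $u_1$ is then independent of $\zeta$, so it equals one. Between these zeros $L$ first increases and then decreases, and it is positive at both. Hence the curve lies in $K_h$.
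\end{proof}

\subsection{Small energies}

\begin{lem}\label{small}
Sufficiently small levels $h>0$ have no closed lobe.
\end{lem}

\begin{proof}
Let $h\le1$, and put
$$\mathcal E=v_2^2-\omega_2^2u_2^2+u_2^{2k}/k .$$
On $\Sigma_h$ we have $\mathcal E=2h-v_1^2$. On a loop orbit, Lemma \ref{loops}(i) gives
$$|\dot{\mathcal E}|=2(s^{k-1}-u_2^{2k-2})|u_2v_2|\le C_1u_1^2|u_2v_2|\le C_2|u_1u_2|L=C\,\Big|\frac{d}{dt}L^2\Big|,$$
with $C$ independent of $h$. Suppose that $u_1u_2<0$ at time $t_1$, and let $t_2$ be the next zero of $u_1$. Then $L$ decreases on $[t_1,t_2]$, and so
\begin{equation}\label{ineq}
\mathcal E(t_2)\ge\mathcal E(t_1)-CL(t_1)^2 .
\end{equation}

Suppose that levels $h_n\to0$ have closed lobes. Fix $c_0>0$ such that $|\mathcal E(x)|\le h$ whenever $|x|\le c_0\sqrt h$. Choose $x_n$ on the lobe with
$$|x_n|=\min\Big\{c_0\sqrt{h_n},\ \max_\zeta|x_{h_n}(\zeta)|\Big\}.$$
On the lobe, $\mathcal E<2h_n$ and $\mathcal E=O(|x|^2)$. Therefore
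\begin{equation}\label{upper}
\mathcal E(R_{h_n}^{\pm1}x_n)\le C'|x_n|^2 .
\end{equation}
The reversal $(u_1(t),u_2(t))\mapsto(-u_1(-t),u_2(-t))$ preserves loop orbits and \eqref{upper}. So we may assume that the orbit of $x_n$ starts with $u_2>0$ and $v_2\ge0$. It also has $h_n\le v_1(0)^2\le3h_n$.

Fix $\rho>0$ with $\rho^{2k-2}<\min(\omega_2^2,\delta)$, and put $\hat\omega_i=(\omega_i^2-\rho^{2k-2})^{1/2}$. Then $\hat\omega_1>\omega_2$. Let $T_n$ be the first time at which $|u|=\rho$. On $[0,T_n]$ both $u_i$ increase, and
$$u_1\ge c\sqrt{h_n}\sinh\hat\omega_1t,\qquad c|x_n|\sinh\hat\omega_2t\le\varrho_2\le C_3|x_n|e^{\omega_2t}.$$
Since $T_n\to\infty$, the numbers $r_n=\varrho_2(T_n)$ satisfy $r_n\to0$ and $r_n/|x_n|\to\infty$.

Shift time by $T_n$ and pass to a subsequence. The orbits converge to a homoclinic orbit of energy zero on the $u_1$-axis. On it $Q=k\omega_1^2\sech^2\tau$, where $\tau=(k-1)\omega_1t+\mathrm{const}$. The functions $u_2/r_n$ converge to a solution $\xi\not\equiv0$ of
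$$\xi_{\tau\tau}=\big(\nu^2-a(a+1)\sech^2\tau\big)\xi,\qquad a=\frac1{k-1},\quad\nu=\frac{a\omega_2}{\omega_1},$$
which is nonnegative and bounded as $\tau\to-\infty$. Up to a positive factor, therefore,
$$\xi=e^{\nu\tau}\,{}_2F_1\big(-a,a+1;1+\nu;(1+e^{-2\tau})^{-1}\big).$$
By Gauss's connection formula \cite{WW}, as $\tau\to+\infty$,
$$\xi=C_+e^{\nu\tau}\big(1+O(e^{-2\tau})\big)+C_-e^{-\nu\tau}\big(1+O(e^{-2\tau})\big),$$
$$C_+=\frac{\Gamma(1+\nu)\Gamma(\nu)}{\Gamma(1+\nu+a)\Gamma(\nu-a)},\qquad C_-=\frac{\sin\pi a}{\sin\pi\nu}.$$
Since $k\ge3$, we have $0<\nu<a\le1/2$, and so $C_+<0<C_-$. (For $k=2$ one would have $C_-=0$.) Thus $\xi<0$ for large $t$, and $\dot\xi^2-\omega_2^2\xi^2$ has a positive limit. The Wronskian $\ell=v_1\xi-u_1\dot\xi$ is $O(e^{(\nu-a)\tau})$, and tends to zero.

Fix $t_1>0$ at which $\xi<0$ and $\dot\xi^2-\omega_2^2\xi^2-C\ell^2>0$. Applying \eqref{ineq} at the time $T_n+t_1$, we get $\mathcal E(R_{h_n}x_n)\ge c'r_n^2$ for large $n$, with $c'>0$. This contradicts \eqref{upper}.
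\end{proof}

\subsection{Passage through infinite energy}\label{s54}
The scaling $(u,v)\mapsto(h^{1/(2k)}u,h^{1/2}v)$ identifies the level $H_\sigma=1$, for $\sigma=\pm h^{1/k-1}$, with the level $H_{\pm1}=h$. So the high levels of $H_1$ and $H_{-1}$ belong to a single analytic family. For $H_\sigma$ we have $\dot L=-\sigma\delta u_1u_2$, and we define loop orbits as before.

Write $u=|u|(\cos\theta,-\sin\theta)$, so that $L$ is the momentum conjugate to $\theta$. Let $|\sigma|$ and $L_0$ be small. The points of $H_\sigma=1$ with $u\cdot v=0$, $|L|<L_0$ and $|u|$ close to $(2k)^{1/(2k)}$ form a cross section with coordinates $(\theta,L)$. Let $P_\sigma$ be the return map followed by $\iota$, with $\theta$ taken modulo $\pi$. This is an analytic family of exact area-preserving maps. By rotational symmetry,
$$P_0(\theta,L)=(\theta+f(L),L),\qquad f(0)=0 .$$
At $L=0$, the derivative of $P_0^2$ is conjugate to the matrix $M_1(0)\ne I$ of Lemma \ref{expan}. Hence $f'(0)\ne0$, and after decreasing $L_0$ we are in the setting of Subsection \ref{s23}.

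By (T1), there is $\sigma_0>0$ such that for $|\sigma|<\sigma_0$ each of the regions $L_0/2<\pm L<3L_0/4$ contains an invariant graph. We decrease $\sigma_0$ so that their rotation numbers lie outside $f([-L_0/3,L_0/3])$. These graphs confine all invariant graphs with rotation number in $f([0,L_0/4])$ to a compact annulus.

For $r\in\pi\Q\cap f((0,L_0/4))$, let $\mathcal S_r$ be the set of $\sigma\in(-\sigma_0,\sigma_0)$ for which $P_\sigma$ has an invariant graph of rotation number $r$ consisting of periodic points on loop orbits. The next lemma is the dichotomy of \cite{AMS,FS}. We include the proof because we need the loop property.

\begin{lem}\label{dich}
The set $\mathcal S_r$ is either discrete or equal to $(-\sigma_0,\sigma_0)$.
\end{lem}

\begin{proof}
Let distinct $\sigma_j\in\mathcal S_r$ tend to $\sigma_*\in(-\sigma_0,\sigma_0)$. By (T2), a subsequence of the graphs converges to an invariant graph of periodic points, on whose orbits $L\ge0$. Since $r\ne0$, these orbits do not lie on an axis. They are loop orbits, by (W) if $\sigma_*\ne0$ and by the conservation of $L$ if $\sigma_*=0$.

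Let $n$ be the period. By (T2), near the limit graph the equation $\theta\circ P_\sigma^n=\theta+nr$ has a unique solution $L=G(\theta,\sigma)$, and $G$ is analytic. On this solution $L\circ P_\sigma^n-L$ vanishes for infinitely many $\sigma_j$, hence for all $\sigma$ near $\sigma_*$. The resulting graphs are invariant by uniqueness, and consist of loop orbits by continuity. So the set of accumulation points of $\mathcal S_r$ is open, closed, and contained in $\mathcal S_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{planar}]
Suppose that $F$ is a first integral independent of $H_1$. Taking its real or imaginary part, we may assume that $F$ is real.

Let $J\subset(0,L_0/4)$ be a compact interval. Choose a small $\sigma>0$ that corresponds to a generic level and lies in none of the discrete sets $\mathcal S_r$. This excludes only countably many values. Then $F$ defines a nonconstant meromorphic function on the cross section, invariant under $P_\sigma$. The points at which it is analytic with $dF\ne0$ form an open invariant set. The complement lies in a proper analytic subset, so it contains only finitely many of the graphs given by (T1) in the region $L\in J$. Each of the other graphs is a minimal set, and is therefore a regular level curve of $F$.

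The nearby level curves are invariant graphs, and for small $\sigma$ they consist of loop orbits. The map $P_\sigma$ commutes with the Hamiltonian flow of $F$, so on each of them it is conjugate to a rotation. By the twist condition, the rotation number is strictly monotone across these curves. Hence $\sigma\in\mathcal S_r$ for some $r$ close to $f(J)$. By Lemma \ref{dich} and the choice of $\sigma$, this $\mathcal S_r$ is the whole interval. Letting $J$ approach $0$, we obtain $r_n\to0$ with $\mathcal S_{r_n}=(-\sigma_0,\sigma_0)$.

Now fix a small $\sigma<0$. By (T2), a subsequence of the corresponding graphs converges to an invariant graph $\mathcal C$ of rotation number $0$. It contains a fixed point of $P_\sigma$. The fixed points are the solutions of
$$\theta\circ P_\sigma-\theta=0,\qquad\int u_1u_2\,dt=0,$$
where the integral is taken over one return. At $\sigma=0$ these equations have only the solutions $(0,0)$ and $(\pi/2,0)$. Both are nondegenerate, because on $L=0$ the integral is a nonzero multiple of $\sin2\theta$. So for small $\sigma\ne0$ the only fixed points are $\gamma_1$ and $\gamma_2$.

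By Lemma \ref{loops}(ii), $\gamma_2\notin\mathcal C$. Hence $\gamma_1$ is the only fixed point on the circle $\mathcal C$, and on $\mathcal C\setminus\{\gamma_1\}$ the iterates $P_\sigma^{\pm n}$ converge to $\gamma_1$ locally uniformly. This arc is therefore a branch of both the unstable and the stable manifold of $\gamma_1$, and it consists of loop orbits. Following the flow to $\Sigma_h$, we obtain a closed lobe for the level $h=|\sigma|^{-k/(k-1)}$ of $H_{-1}$.

So all sufficiently high levels of $H_{-1}$ have closed lobes. This contradicts Lemmas \ref{contin} and \ref{small}.
\end{proof}

\subsection{More degrees of freedom}
The last step adapts the proof of Lemma \ref{zig}, and the use of Poisson brackets of junior parts in \cite{BCRS,Mo}, to an invariant subspace.

\begin{prop}\label{class3}
In Class 3, if the $\mu_i$ are not all equal, then \eqref{sys} is not completely integrable with real-meromorphic first integrals.
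\end{prop}

\begin{proof}
We may assume $\mu_1>\mu_2$ and, by Proposition \ref{planar}, $m\ge3$. Put $Z=(u_3,\ldots,u_m,v_3,\ldots,v_m)$. Let $\mathbb K$ be the field of real-meromorphic functions on $\{Z=0\}\setminus\{0\}$, and $\mathbb K_0$ its subfield of first integrals. The positive levels of $H$ on $\{Z=0\}$ are regular and connected. By Proposition \ref{planar}, each element of $\mathbb K_0$ therefore has the form $\varphi(H)$, with $\varphi$ meromorphic on $(0,\infty)$. We extend it to $\R^{2m}\setminus\{0\}$ by the same formula.

Suppose that $H,F_2,\ldots,F_m$ are independent and in involution. All elements of $\mathcal A=\mathbb K_0[F_2,\ldots,F_m]$ are then first integrals in involution. For $0\ne G\in\mathcal A$, let $G^\circ\in\mathbb K(Z)$ be the junior part with respect to $Z$, and $\ord G$ its degree. Extend $\ord$ to differential forms by giving each $dZ_j$ order one. For $G_2,\ldots,G_m\in\mathcal A$ with $\Theta=dH\wedge dG_2\wedge\cdots\wedge dG_m\ne0$, the integer
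$$\ord\Theta-\sum_{i=2}^m\ord G_i$$
is nonnegative. Choose the $G_i$ so that it is minimal.

Then the $G_i^\circ$ are algebraically independent over $\mathbb K_0$. Otherwise they satisfy a relation $\Pi=0$ of least degree. We may take $\Pi$ homogeneous of some weight $w$ for the weights $\ord G_i$, and assume that it involves the last variable. By minimality of the degree, $\partial_m\Pi(G^\circ)\ne0$. Replacing $G_m$ by $\Pi(G)$ multiplies $\Theta$ by $\partial_m\Pi(G)$, which has order $w-\ord G_m$. Since $\ord\Pi(G)>w$, the integer above decreases, a contradiction.

The flow linearized along $Z=0$ defines a derivation of $\mathbb K(Z)$ that preserves $\mathbb K$ and annihilates the $G_i^\circ$. Suppose that the monomials in the $G_i^\circ$ satisfy a linear relation over $\mathbb K$, and take a shortest one with one coefficient equal to $1$. Applying the derivation shows that all its coefficients lie in $\mathbb K_0$, which is impossible. So the $m-1$ functions $G_i^\circ$ are algebraically independent over $\mathbb K$, and their differentials in $Z$ are linearly independent.

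Finally, the term of degree $\ord G_i+\ord G_j-2$ in $\{G_i,G_j\}=0$ is the Poisson bracket of $G_i^\circ$ and $G_j^\circ$ in the variables $Z$. We have found $m-1$ independent functions in involution on a symplectic space of dimension $2(m-2)$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The two conditions are sufficient by Proposition \ref{int}. Let $p\ne2$ and $d\ge2$. Theorem \ref{th2} and Lemma \ref{count} exclude meromorphic integrability for all parameters, and real-meromorphic integrability in Classes 1 and 2. Proposition \ref{class3} excludes it in Class 3.
\end{proof}

\end{document}
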